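\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\weight}{weight}
\DeclareMathOperator{\depth}{depth}
\newcommand{\an}{\mathrm{an}}
\newcommand{\nc}{\langle\langle e\rangle\rangle}
\newcommand{\Rob}{\mathcal{R}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Notation}[Proposition]{Notation}
\newtheorem{Example}[Proposition]{Example}

\begin{document}

\title{A bound on overconvergent $p$-adic multiple polylogarithms by means of residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
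We give a short proof of Jarossay's theorem that, in fixed depth, the norms of overconvergent $p$-adic multiple polylogarithms tend to $0$ as the weight tends to infinity. We solve their differential equation near each root of unity with one integrating factor, which is a binomial series. This yields the explicit bound $n^{d}p^{8d-n}$ in weight $n$ and depth $d$, for every prime $p$, every order of the roots of unity prime to $p$, and every positive number of iterations of the Frobenius.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\numberwithin{equation}{section}

\section{Introduction}

\subsection{Multiple polylogarithms and roots of unity}

Fix an integer $N\geqslant 1$. To positive integers $n_{1},\ldots,n_{d}$ and $N$-th roots of unity $\xi_{1},\ldots,\xi_{d}$ one attaches the word $w=e_{0}^{n_{d}-1}e_{\xi_{d}}\cdots e_{0}^{n_{1}-1}e_{\xi_{1}}$, of weight $n=n_{1}+\cdots+n_{d}$ and depth $d$, and the multiple polylogarithm
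\[
\Li[w](z)=(-1)^{d}\sum_{0<m_{1}<\cdots<m_{d}}
\frac{(\xi_{2}/\xi_{1})^{m_{1}}\cdots(z/\xi_{d})^{m_{d}}}{m_{1}^{n_{1}}\cdots m_{d}^{n_{d}}}.
\]
Its value at $z=1$, when it exists, is up to sign a cyclotomic multiple zeta value. The functions $\Li[w]$ are coefficients of a non-commutative power series which solves the Knizhnik--Zamolodchikov (KZ) equation on $X=\mathbb{P}^{1}\setminus\{0,\mu_{N},\infty\}$:
\begin{equation}\label{eq:KZ}
df=\Omega f,\qquad \Omega=e_{0}\frac{dz}{z}+\sum_{\xi\in\mu_{N}}e_{\xi}\frac{dz}{z-\xi}.
\end{equation}

\subsection{Their overconvergent $p$-adic analogues}

Fix also a prime $p\nmid N$, a finite unramified extension $K$ of $\mathbb{Q}_{p}$ containing $\mu_{N}$, and an integer $\alpha\geqslant 1$. We normalize the absolute value by $|p|_{p}=p^{-1}$. Over $K$, equation (\ref{eq:KZ}) carries a Frobenius structure \cite{D}, \cite{CL}. Its $\alpha$-th iterate is described by the overconvergent $p$-adic multiple polylogarithms $\Li^{\dagger}_{p,\alpha}[w]$. These are functions on the affinoid
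\[
U^{\an}=\mathbb{P}^{1,\an}\setminus\bigcup_{\xi\in\mu_{N}}\{|z-\xi|_{p}<1\},
\]
and we measure them by their Taylor series at $0$, setting $\|\sum c_{m}z^{m}\|=\sup_{m}|c_{m}|_{p}$.

The iterated Frobenius also provides constant series $\Phi^{(\xi)}_{p,\alpha}$, whose coefficients are $p$-adic cyclotomic multiple zeta values. They will intervene only through
\[
\Psi_{\xi}=\big(\Phi^{(\xi)}_{p,\alpha}\big)^{-1}e_{\xi}\,\Phi^{(\xi)}_{p,\alpha}\qquad(\xi\in\mu_{N}).
\]
The definitions for general $\alpha$ are Jarossay's \cite{J}. They extend those of \cite{D}, \cite{DG}, \cite{U1}, \cite{F}, \cite{Y} and \cite{U2}.

\subsection{Summary of the paper}

In \S1 we recall the definitions and the differential equation of $\Li^{\dagger}_{p,\alpha}$. In \S2 we introduce norms on Laurent expansions at the roots of unity and estimate an integrating factor. In \S3 we bound the solutions of one linear differential equation, and an induction on the depth gives the following result.

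\begin{Theorem}
For every word $w$ of weight $n$ and depth $d\geqslant 1$, and every $\xi\in\mu_{N}$,
\begin{equation}\label{eq:main}
\big\|\Li^{\dagger}_{p,\alpha}[w]\big\|\leqslant n^{d}\,p^{8d-n}
\qquad\text{and}\qquad
\big|\Psi_{\xi}[w]\big|_{p}\leqslant n^{d-1}\,p^{8d-n}.
\end{equation}
In particular, for fixed $d$, the maximum of $\|\Li^{\dagger}_{p,\alpha}[w]\|$ over the words of weight $n$ and depth $d$ tends to $0$ as $n\to\infty$.
\end{Theorem}

The last assertion is the main theorem of \cite{J}. It is deduced there from lower bounds on valuations of the form $n-\kappa_{d}-\kappa'_{d}\log(n+\kappa''_{d})$, with unspecified constants (\cite{J}, \S4.3). The inequalities (\ref{eq:main}) are an explicit version of those bounds. The factor $p^{-n}$ is optimal (Example \ref{ex:depth one}); we have not tried to optimize the constant $8$.

The proof in \cite{J} follows the Taylor coefficients at $0$. It interpolates them by Mahler's theorem, constructs an algebra of locally analytic functions whose product is computed with Bernoulli numbers, defines and estimates regularized iterated integrals in that algebra, and decomposes $\Li^{\dagger}_{p,\alpha}$ in terms of them. None of these steps occurs here. The only term of the differential equation which preserves the depth is a commutator with $e_{0}$, and near a root of unity $\xi$ it disappears after conjugation by $(z/\xi)^{p^{\alpha}e_{0}}$. One residue and one termwise integration then lead from each depth to the next, in all weights at once. Apart from the formal properties of the Frobenius, we use only the Mittag-Leffler decomposition and the valuations of $k!$ and of $\zeta-1$, for $\zeta$ a root of unity of $p$-power order. On the other hand, the method of \cite{J} also expresses the $p$-adic cyclotomic multiple zeta values as series of multiple harmonic sums, which we do not attempt.

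Other series formulas for these numbers are due to \"{U}nver \cite{U1}, \cite{U2}, \cite{U3}. For $N=\alpha=1$, Furusho and Jarossay \cite{FJ} have recently found a short route to such a formula, which avoids computing the functions $\Li^{\dagger}_{p,\alpha}[w]$ inductively. By an integral Tannakian method, Chatzistamatiou \cite{Cha} proved that Furusho's $p$-adic multiple zeta values of weight $n$ lie in the ideal generated by the $p^{j}/j!$, $j\geqslant n$. That bound is uniform in the depth, but it does not tend to $0$ when $p=2$.

Several ideas below come from earlier work. That the analyticity of $\Li^{\dagger}_{p,\alpha}$ determines the constants in its differential equation goes back to Deligne (\cite{D}, \S19.6) and \"{U}nver. Bounding the functions and the constants together, by induction on the depth, is the scheme of \cite{J}. Expansions in powers of $1/(z-1)$ were used in depth one by Coleman \cite{Co} and by Besser and de Jeu \cite{BJ}. Residues along residue disks appear in an algorithm of Dan-Cohen and Chatzistamatiou (\cite{DC}, \S6), and Kedlaya and Tuitman \cite{KT} estimate Frobenius structures inside singular disks by changing the lift of Frobenius. Treating an exponent, here $e_{0}$, as a $p$-adic variable is in the spirit of Dwork \cite{Dw}, and giving up a little of the radius in order to integrate is the usual device of Monsky and Washnitzer \cite{MW}. Our contribution is the observation that the integrating factor, with the pair of radii chosen in \S2.1, reduces the theorem to these standard tools.

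\numberwithin{equation}{subsection}

\section{Definitions}

We fix notation for series and functions (\S1.1), then recall how $\Li^{\dagger}_{p,\alpha}$ and its differential equation arise from the Frobenius (\S1.2). Nothing in this section is new. Throughout the paper,
\[
q=p^{\alpha},
\]
$\OK$ is the ring of integers of $K$, and $\xi,\eta$ range over $\mu_{N}$.

\subsection{Non-commutative series and overconvergent functions}

\begin{Notation}
We consider words in the letters $e_{0}$ and $e_{\xi}$, $\xi\in\mu_{N}$. The weight counts all the letters of a word, and the depth counts those other than $e_{0}$. For a commutative $K$-algebra $B$, we write $B\nc$ for the algebra of formal series $F=\sum_{w}F[w]\,w$ with $F[w]\in B$, multiplied by concatenation. Linear maps on $B$ are applied to such series coefficient by coefficient.
\end{Notation}

Let $A^{\dagger}$ be the $K$-algebra of overconvergent analytic functions on $U^{\an}$, and let $t_{\xi}=z/\xi-1$. By the Mittag-Leffler decomposition (\cite{FP}, \S2.2), $A^{\dagger}$ consists of the sums
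\begin{equation}\label{eq:ML}
f=a+\sum_{\xi}\sum_{k\geqslant 1}a_{\xi,k}\,t_{\xi}^{-k},
\qquad a,a_{\xi,k}\in K,\quad |a_{\xi,k}|_{p}=O(\rho^{k})\text{ for some }\rho<1.
\end{equation}

\begin{Notation}
We define a derivation $\partial$ of $A^{\dagger}$ and elements $u_{\xi},v_{\xi}$ of $A^{\dagger}$ by
\[
\partial=\frac{z}{q}\frac{d}{dz},\qquad u_{\xi}=\frac{z}{z-\xi},\qquad v_{\xi}=\frac{z^{q}}{z^{q}-\xi^{q}}.
\]
\end{Notation}

\subsection{The iterated Frobenius and its differential equation}

Consider the pro-unipotent De Rham paths on $X$ which start at the tangential base-point $\vec{1}_{0}$. Once linearized, and trivialized by the canonical paths, they form the trivial bundle with fiber $K\nc$ and connection $d-\Omega$, on which the loops at $\vec{1}_{0}$ act by right multiplication (\cite{D}, \S12). The same holds for the $\alpha$-th Frobenius twist $X'$ of $X$, with letters $e'_{0},e'_{\xi}$ and
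\[
\Omega'=e'_{0}\frac{dz}{z}+\sum_{\xi}e'_{\xi}\frac{dz}{z-\xi^{q}}.
\]
The crystalline Frobenius iterated $\alpha$ times is an isomorphism $\phi_{\alpha}$ from the fundamental groupoid of $X'$ to that of $X$. It has the following formal properties, which hold for $\alpha=1$ by construction (\cite{D}, \S11, \S13.6, \S15; \cite{CL} for the overconvergence) and pass to all $\alpha$ by composition.

(a) On loops at $\vec{1}_{0}$, we have $\phi_{\alpha}(e'_{0})=q^{-1}e_{0}$ and $\phi_{\alpha}(e'_{\xi})=q^{-1}g_{\xi}^{-1}e_{\xi}g_{\xi}$, where $g_{\xi}\in K\nc$ is the image of the canonical path from $\vec{1}_{0}$ to $\vec{1}_{\xi^{q}}$.

(b) Over $A^{\dagger}$, the map $\phi_{\alpha}$ gives a horizontal isomorphism from the pull-back by $z\mapsto z^{q}$ of the bundle of paths of $X'$ to the bundle of paths of $X$, compatible with the action of loops. The image $\ell\in A^{\dagger}\nc$ of the canonical section $1$ satisfies $\ell(0)=1$.

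\begin{Definition}\label{def:Li}
Let $\tau(q)$ be the automorphism which multiplies each letter by $q$. We put
\[
\Li^{\dagger}_{p,\alpha}=\tau(q)\ell,\qquad \Phi^{(\xi)}_{p,\alpha}=\tau(q)g_{\xi},
\]
and we abbreviate $\Li^{\dagger}_{p,\alpha}$ to $L$.
\end{Definition}

This is the normalization of \cite{J}. (For $\Li^{\dagger}_{p,\alpha}$, the factor $\tau(q)$ is implicit in the definition given there and explicit in \S2.1 of that paper.) The function denoted by $\Li^{\dagger}_{p,\alpha}(w)$ in \cite{J} is $(-1)^{\depth(w)}L[w]$, and so has the same norm as $L[w]$.

\begin{Proposition}\label{prop:equation}
The series $L\in A^{\dagger}\nc$ satisfies $L(0)=1$ and
\begin{equation}\label{eq:L}
\partial L-[e_{0},L]=\sum_{\xi}\big(u_{\xi}\,e_{\xi}L-v_{\xi}\,L\Psi_{\xi}\big).
\end{equation}
The series $\Psi_{\xi}\in K\nc$ have no terms of depth $0$.
\end{Proposition}

\begin{proof}
The pull-back of $\Omega'$ by $z\mapsto z^{q}$ is $q\,(e'_{0}+\sum_{\xi}v_{\xi}e'_{\xi})\,dz/z$. By (a) and (b), horizontality applied to the section $1$ therefore reads
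\[
z\frac{d\ell}{dz}-\Big(e_{0}+\sum_{\xi}u_{\xi}e_{\xi}\Big)\ell
=-\ell\,\Big(e_{0}+\sum_{\xi}v_{\xi}\,g_{\xi}^{-1}e_{\xi}g_{\xi}\Big).
\]
Applying $\tau(q)$ and dividing by $q$ gives (\ref{eq:L}). Every word occurring in $\Psi_{\xi}$ contains the letter $e_{\xi}$.
\end{proof}

This is the usual equation of horizontality; compare \cite{D}, \S19.6, \cite{U2}, \S2.2, and \cite{J}, \S2.1. The proof of the theorem uses nothing else about the Frobenius.

\section{Laurent expansions at the roots of unity and bounds on their norms}

We define a family of norms and show that they are determined by polar parts (\S2.1). We then bound the coefficients of equation (\ref{eq:L}) and its integrating factor (\S2.2).

\subsection{A family of norms}

Let $\Rob$ be the ring of Laurent series $f=\sum_{k\in\mathbb{Z}}c_{k}t^{k}$ over $K$ which converge on some annulus $\rho<|t|_{p}<1$, and let $\Rob^{+}$ be the subring of those without negative powers of $t$. We write $f^{-}=\sum_{k<0}c_{k}t^{k}$ and $\Res f=c_{-1}$. For each $\xi$, the substitution $z=\xi(1+t)$ defines a ring homomorphism
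\[
\iota_{\xi}:A^{\dagger}\longrightarrow\Rob,
\]
under which $\partial$ becomes $q^{-1}(1+t)\,d/dt$.

\begin{Definition}\label{def:norms}
For $\eps\in[0,1]$, define positive real numbers $R_{\eps}$ and $r_{\eps}$ by
\begin{equation}\label{eq:radii}
R_{\eps}=p^{1-\eps},\qquad R_{\eps}\,r_{\eps}^{\,q}=p^{-1/(p-1)}.
\end{equation}
For $F=\sum_{w,k}c_{w,k}\,t^{k}w\in\Rob\nc$, let
\[
|F|_{\eps}=\sup_{w,k}\ |c_{w,k}|_{p}\;r_{\eps}^{\,k}\;R_{\eps}^{\,\weight(w)-\depth(w)}\in[0,+\infty].
\]
For $F\in A^{\dagger}\nc$, let $\|F\|_{\eps}=\max_{\xi}|\iota_{\xi}F|_{\eps}$.
\end{Definition}

Thus $t$ has size $r_{\eps}$, the letter $e_{0}$ has size $R_{\eps}$, and the other letters have size $1$. From (\ref{eq:radii}) we get
\begin{equation}\label{eq:radii bis}
R_{\eps}\geqslant 1,\qquad p^{-2}\leqslant r_{\eps}^{\,q}\leqslant r_{\eps}<1,\qquad r_{\eps+\delta}=p^{\delta/q}\,r_{\eps}.
\end{equation}
We do not assume that the series converge on $|t|_{p}=r_{\eps}$. Each coefficient of a product in $\Rob\nc$ is nevertheless a convergent sum of products of coefficients, so $|FG|_{\eps}\leqslant|F|_{\eps}|G|_{\eps}$ whenever both factors are finite. The ultrametric inequality also holds, and $\|\cdot\|_{\eps}$ inherits both properties. Since $r_{\eps}<1$, both $|F^{-}|_{\eps}$ and $|\Res F|_{\eps}$ are at most $|F|_{\eps}$. On $K\nc$ the two norms coincide, and they are non-increasing in $\eps$.

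\begin{Lemma}\label{lem:polar}
Let $F\in A^{\dagger}\nc$ with $F(0)=0$.

\emph{(i)} We have $\|F\|_{\eps}=\max_{\xi}|(\iota_{\xi}F)^{-}|_{\eps}$. In particular, $\|F\|_{\eps}$ is non-increasing in $\eps$.

\emph{(ii)} For a word $w$ of weight $n$ and depth $d$, we have $\|F[w]\|\leqslant p^{-(1-\eps)(n-d)}\,\|F\|_{\eps}$.
\end{Lemma}

\begin{proof}
Since $f=F[w]$ vanishes at $0$, its decomposition (\ref{eq:ML}) can be written as
\[
f=\sum_{\eta}\sum_{k\geqslant 1}a_{\eta,k}\big(t_{\eta}^{-k}-(-1)^{k}\big).
\]
Each $t_{\eta}$ is a unit of $\OK[[z]]$. For $\eta\neq\xi$, the series $\iota_{\xi}t_{\eta}=(\xi/\eta-1)+(\xi/\eta)t$ is a unit of $\OK[[t]]$, because $p\nmid N$. It follows that $(\iota_{\xi}f)^{-}=\sum_{k}a_{\xi,k}t^{-k}$. It also follows that all the other coefficients of $\iota_{\xi}f$, and all the Taylor coefficients of $f$ at $0$, have absolute value at most $\sup_{\eta,k}|a_{\eta,k}|_{p}\leqslant\sup_{\eta,k}|a_{\eta,k}|_{p}\,r_{\eps}^{-k}$. This gives the equality in (i), and (ii). The monotonicity holds because $R_{\eps}$ and $r_{\eps}^{-1}$ decrease with $\eps$.
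\end{proof}

\subsection{The coefficients of the equation and the integrating factor}

Let $y=(1+t)^{q}-1\in t\,\mathbb{Z}[t]$. Over $K(\mu_{q})$ we have $y=t^{q}\prod_{\zeta^{q}=1}\big(1-(\zeta-1)/t\big)$, and
\[
|\zeta-1|_{p}\leqslant p^{-1/(p^{\alpha-1}(p-1))}=r_{0}\leqslant r_{\eps}.
\]
Inverting each factor by the geometric series, we obtain
\begin{equation}\label{eq:y}
|y|_{\eps}\leqslant r_{\eps}^{\,q},\qquad |y^{-1}|_{\eps}\leqslant r_{\eps}^{-q},\qquad \Res\frac{(1+t)^{q-1}}{y}=1.
\end{equation}
The last equality holds because this quotient lies in $t^{-1}+t^{-2}K[[t^{-1}]]$.

\begin{Lemma}\label{lem:uv}
For $\eta\neq\xi$, the series $\iota_{\xi}u_{\eta}$ and $\iota_{\xi}v_{\eta}$ lie in $\OK[[t]]\subset\Rob^{+}$. For all $\eta$ and $\eps$, we have $\|u_{\eta}\|_{\eps}\leqslant p^{2}$ and $\|v_{\eta}\|_{\eps}\leqslant p^{2}$.
\end{Lemma}

\begin{proof}
We have
\[
\iota_{\xi}u_{\eta}=\frac{1+t}{1-\eta/\xi+t},\qquad \iota_{\xi}v_{\eta}=\frac{1+y}{1-(\eta/\xi)^{q}+y}.
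\]
For $\eta\neq\xi$ the denominators are units of $\OK[[t]]$, because $p\nmid N$. For $\eta=\xi$ we find $1+t^{-1}$ and $1+y^{-1}$, whose norms are at most $p^{2}$ by (\ref{eq:radii bis}) and (\ref{eq:y}).
\end{proof}

\begin{Definition}
Let $E=\exp\big(q\log(1+t)\,e_{0}\big)=\exp\big(\log(1+y)\,e_{0}\big)\in\Rob^{+}\nc$.
\end{Definition}

We have $\partial E=e_{0}E=Ee_{0}$. The relation between the radii in (\ref{eq:radii}) is chosen for the sake of the next lemma.

\begin{Lemma}\label{lem:E}
We have $E^{\pm1}\in 1+y\,\Rob^{+}\nc$ and $|E^{\pm1}|_{\eps}\leqslant 1$.
\end{Lemma}

\begin{proof}
The first assertion holds because $\log(1+y)/y$ is analytic on $|y|_{p}<1$, hence on $|t|_{p}<1$. For the second, use the $t$-adically convergent binomial expansion
\[
E^{\pm1}=\sum_{k\geqslant 0}\frac{(\pm e_{0})(\pm e_{0}-1)\cdots(\pm e_{0}-k+1)}{k!}\,y^{k}.
\]
Since $R_{\eps}\geqslant 1$ and $|k!|_{p}\geqslant p^{-k/(p-1)}$, the $k$-th term has norm at most $\big(R_{\eps}\,p^{1/(p-1)}\,r_{\eps}^{\,q}\big)^{k}=1$.
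\end{proof}

\section{Integration of the differential equation and end of the proof}

In each depth, (\ref{eq:L}) is a linear equation whose unknowns are a series of functions and $N$ constant series. We bound these unknowns (\S3.1) and deduce the theorem by induction on the depth (\S3.2).

\subsection{A bound on the solutions of the linear equation}

\begin{Proposition}\label{prop:key}
Let $F,G\in A^{\dagger}\nc$ and $C_{\eta}\in K\nc$, for $\eta\in\mu_{N}$, satisfy $F(0)=0$ and
\begin{equation}\label{eq:linear}
\partial F-[e_{0},F]=G-\sum_{\eta}v_{\eta}C_{\eta}.
\end{equation}
Then, for $0\leqslant\eps<\eps+\delta\leqslant 1$ and all $\xi$,
\[
\|C_{\xi}\|_{\eps}\leqslant\|G\|_{\eps}\qquad\text{and}\qquad\|F\|_{\eps+\delta}\leqslant\frac{p^{2}}{\delta}\,\|G\|_{\eps}.
\]
\end{Proposition}

\begin{proof}
We may assume that $\|G\|_{\eps}$ is finite. Let $H$ be the right-hand side of (\ref{eq:linear}). Given $\xi$, put
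\[
Y=E^{-1}(\iota_{\xi}F)E,\qquad Z=(1+t)^{-1}E^{-1}(\iota_{\xi}H)E.
\]
Since $\partial E=e_{0}E=Ee_{0}$, equation (\ref{eq:linear}) becomes
\begin{equation}\label{eq:primitive}
\frac{dY}{dt}=qZ.
\end{equation}

(a) \emph{The residue.} A derivative has no residue, so $\Res Z=0$. The terms $v_{\eta}C_{\eta}$ with $\eta\neq\xi$ contribute nothing to $\Res Z$, by Lemma \ref{lem:uv}. For $\eta=\xi$, we have $(1+t)^{-1}\iota_{\xi}v_{\xi}=(1+t)^{q-1}/y$, and $E^{-1}C_{\xi}E\in C_{\xi}+y\,\Rob^{+}\nc$ by Lemma \ref{lem:E}. By (\ref{eq:y}), the residue of their product is $C_{\xi}$. Therefore
\begin{equation}\label{eq:residue}
C_{\xi}=\Res\big((1+t)^{-1}E^{-1}(\iota_{\xi}G)E\big).
\end{equation}
As $(1+t)^{-1}$ and $E^{\pm1}$ have norm at most $1$, this proves $\|C_{\xi}\|_{\eps}\leqslant\|G\|_{\eps}$ for every $\xi$. Lemma \ref{lem:uv} then gives
\[
|Z|_{\eps}\leqslant\|H\|_{\eps}\leqslant p^{2}\|G\|_{\eps}.
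\]

(b) \emph{The polar part.} Write $Y=\sum_{k}Y_{k}t^{k}$ and $Z=\sum_{k}Z_{k}t^{k}$, with $Y_{k},Z_{k}\in K\nc$. For $k\geqslant 1$, equation (\ref{eq:primitive}) gives $Y_{-k}=-(q/k)Z_{-k-1}$. We have $|q/k|_{p}\leqslant k/q$ and $|Z_{-k-1}|_{\eps+\delta}\leqslant|Z_{-k-1}|_{\eps}\leqslant r_{\eps}^{\,k}|Z|_{\eps}$. Hence, by (\ref{eq:radii bis}),
\[
|Y_{-k}t^{-k}|_{\eps+\delta}
\leqslant\frac{k}{q}\Big(\frac{r_{\eps}}{r_{\eps+\delta}}\Big)^{k}|Z|_{\eps}
=\frac{k}{q}\,p^{-\delta k/q}\,|Z|_{\eps}
\leqslant\frac{1}{\delta}\,|Z|_{\eps},
\]
where the last step is the inequality $x\leqslant p^{x}$ for $x=\delta k/q$. Thus $|Y^{-}|_{\eps+\delta}\leqslant p^{2}\delta^{-1}\|G\|_{\eps}$.

Finally, $\iota_{\xi}F=EYE^{-1}$ and $E^{\pm1}$ contains no negative power of $t$, so $(\iota_{\xi}F)^{-}=(EY^{-}E^{-1})^{-}$. By Lemma \ref{lem:E}, $|(\iota_{\xi}F)^{-}|_{\eps+\delta}\leqslant|Y^{-}|_{\eps+\delta}$. This holds for every $\xi$, and Lemma \ref{lem:polar} (i) gives the bound on $\|F\|_{\eps+\delta}$.
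\end{proof}

\subsection{Induction on the depth and proof of the theorem}

Let $L_{d}$ and $\Psi_{\xi,d}$ be the parts of depth $d$ of $L$ and $\Psi_{\xi}$. The series $L_{0}$ involves only $e_{0}$, so it commutes with $e_{0}$, and (\ref{eq:L}) gives $\partial L_{0}=0$. As $L(0)=1$, we get $L_{0}=1$, and $L_{d}(0)=0$ for $d\geqslant 1$. The part of depth $d\geqslant 1$ of (\ref{eq:L}) is then
\begin{equation}\label{eq:depth}
\partial L_{d}-[e_{0},L_{d}]=G_{d}-\sum_{\xi}v_{\xi}\Psi_{\xi,d},
\qquad
G_{d}=\sum_{\xi}\Big(u_{\xi}\,e_{\xi}L_{d-1}-v_{\xi}\sum_{i=1}^{d-1}L_{i}\Psi_{\xi,d-i}\Big).
\end{equation}
This has the form (\ref{eq:linear}), and $G_{d}$ involves only the parts of $L$ and $\Psi_{\xi}$ of depth less than $d$.

\begin{Proposition}\label{prop:induction}
Let $n\geqslant 1$ and $M=p^{6}n$. For $1\leqslant d\leqslant n$ and all $\xi$,
\[
\|L_{d}\|_{d/n}\leqslant p^{-2}M^{d}\qquad\text{and}\qquad\|\Psi_{\xi,d}\|_{d/n}\leqslant p^{2}M^{d-1}.
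\]
\end{Proposition}

\begin{proof}
Assume the result in depths $1,\ldots,d-1$, which is no assumption if $d=1$, and let $\eps=(d-1)/n$. By monotonicity (Lemma \ref{lem:polar} (i)), the bounds in those depths hold for the norm $\|\cdot\|_{\eps}$. Together with $L_{0}=1$, they show that each of the products $e_{\xi}L_{d-1}$ and $L_{i}\Psi_{\xi,d-i}$ in (\ref{eq:depth}) has norm at most $M^{d-1}$. So $\|G_{d}\|_{\eps}\leqslant p^{2}M^{d-1}$ by Lemma \ref{lem:uv}. Proposition \ref{prop:key} with $\delta=1/n$ now gives
\[
\|\Psi_{\xi,d}\|_{d/n}\leqslant\|\Psi_{\xi,d}\|_{\eps}\leqslant p^{2}M^{d-1},
\qquad
\|L_{d}\|_{d/n}\leqslant p^{4}n\,M^{d-1}=p^{-2}M^{d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the theorem]
Let $w$ have weight $n$ and depth $d\geqslant 1$, and take $\eps=d/n\in(0,1]$. Then $(1-\eps)(n-d)\geqslant n-2d$. Proposition \ref{prop:induction}, combined with Lemma \ref{lem:polar} (ii) for $L_{d}$ and with Definition \ref{def:norms} for $\Psi_{\xi,d}$, gives
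\[
\|L[w]\|\leqslant p^{2d-n}M^{d}=n^{d}p^{8d-n},
\qquad
|\Psi_{\xi}[w]|_{p}\leqslant p^{2d-n}\,p^{2}M^{d-1}\leqslant n^{d-1}p^{8d-n}.
\]
These bounds depend on $w$ only through $n$ and $d$, and for fixed $d$ they tend to $0$ as $n\to\infty$.
\end{proof}

\begin{Example}\label{ex:depth one}
In depth one we have $G_{1}=\sum_{\eta}u_{\eta}e_{\eta}$, and (\ref{eq:residue}) gives $\Psi_{\xi,1}=\Res(t^{-1}E^{-1}e_{\xi}E)=e_{\xi}$. Equation (\ref{eq:depth}) then says that $\partial L[e_{\xi}]=u_{\xi}-v_{\xi}$ and $\partial L[e_{0}^{n}e_{\xi}]=L[e_{0}^{n-1}e_{\xi}]$ for $n\geqslant 1$. We recover the known series
\[
L[e_{0}^{n-1}e_{\xi}]=-\sum_{m\geqslant 1,\ q\nmid m}\Big(\frac{q}{m}\Big)^{n}\Big(\frac{z}{\xi}\Big)^{m},
\]
whose norm is exactly $p^{-n}$. So the exponential rate in the theorem cannot be improved.

Moreover, the shuffle relation gives $L[e_{\xi}^{n}]=L[e_{\xi}]^{n}/n!$, and $\|\cdot\|$ is multiplicative, so $\|L[e_{\xi}^{n}]\|=|p^{n}/n!|_{p}$. This equals $1/2$ when $p=2$ and $n$ is a power of $2$. Some restriction on the depth is therefore necessary for the norms to tend to $0$ at every prime.
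\end{Example}

\end{document}
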